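\documentclass[aps,prb,onecolumn,notitlepage,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\QQ}{\mathcal{Q}}

\begin{document}

\title{Exact classification and quantised response of the quantum skyrmion Hall effect at every isospin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effective field theory of the quantum skyrmion Hall effect rests on the proposal that an isospin with $N\times N$ generators $S_a$ acts as two extra spatial dimensions, even for $N=2$. We prove a sharp form of this proposal for band insulators. Every Bloch projector $P$ obeys $\|[\sigma\cdot S,P]\|\le N/2$, where the left side is its gradient on the fuzzy sphere. For every $N\ge2$ and every number $d$ of Cartesian dimensions, we show that the projectors which do not saturate this bound have exactly the stable classification $K(T^d\times S^2)$ of vector bundles in $d+2$ commutative dimensions. If saturation is allowed, the classification collapses to $K(T^d)$. For $d=2$ we give a complete set of four integer invariants at every filling, and determine all of their possible values. These integers are the coefficients of a 4+1 D Chern--Simons action. One is an exactly quantised second Chern number $C_2$, which can be non-zero at zero Hall conductance already for $N=2$. For a single band, $C_2$ equals the skyrmion number when the isospin polarisation exceeds $1/2$, and is independent of it below that value. The proof reduces the problem, by convexity, to Kronecker's normal form for matrix pencils.
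\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A spin of multiplicity $N$ has two standard descriptions. It is an internal label with $N$ values. It is also the lowest Landau level of a particle on a sphere, whose projected coordinates form a fuzzy sphere~\cite{haldane,madore}. The second description is normally reserved for large $N$, where the coordinates nearly commute.

Patil, Flores-Calder\'on and Cook~\cite{patil} proposed that it remains topologically meaningful for severe fuzzification, meaning $N$ as small as $2$. On this basis they wrote an effective field theory (EFT) of the quantum skyrmion Hall effect (QSkHE), containing a 4+1 dimensional (4+1 D) Chern--Simons (CS) term with two fuzzy dimensions. They suggested building topological invariants from isospin generators projected to the occupied states, and identified the skyrmion number $\QQ$~\cite{cook} with a second Chern number $C_2$. Their argument is phenomenological and their invariant is an ansatz. Later work relates that ansatz to matrix CS theory~\cite{patil2}, but does not classify the resulting phases.

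In what precise sense, then, does a small isospin carry the topology of two more dimensions, and how much of that topology survives? Parts of the answer are known. Chern numbers obtained by tracing a fuzzy curvature become integers only as $N\to\infty$~\cite{grosse}. Hawkins~\cite{hawkins} and Rieffel~\cite{rieffel} match bundles on the sphere with modules over matrix algebras, also at large $N$. At finite $N$, the Ginsparg--Wilson construction assigns an integer to a configuration on a single fuzzy sphere~\cite{balachandran,aoki,aoki2}, as does the closely related Bott index~\cite{hastings,berenstein}. These works supply invariants. To our knowledge, none of them shows that the invariants are complete at a fixed small $N$, that is, that equal invariants imply equal phases.

We prove completeness for every $N\ge2$, in every dimension, and up to the largest possible gradient on the fuzzy sphere. Fuzzification then loses none of the stable phases of the commutative space and creates no new ones. We also obtain a microscopic, exactly integer formula for the coefficient $C_2$ of the EFT, and find when it equals $\QQ$ for a single band. Our results concern non-interacting, translation-invariant fermions with no symmetry other than charge conservation. The isospin need not be conserved.

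The manuscript has two parts. Section II defines the invariants, states the results and gives their physical consequences. It can be read on its own. Section III proves the classification and derives the CS action.

\section{Topological phases with a severely fuzzified sphere}

We first describe fuzzification and flux insertion in Subsection A, and define the invariants in Subsection B. Subsection C states the classification. Subsections D and E treat examples, boundaries and the skyrmion number, and Subsection F gives a summary.

\subsection{Lowest Landau level projection and flux through the fuzzy sphere}

Let $S_a$ be the spin-$j$ generators on $V=\CC^N$, with $N=2j+1\ge2$. The space $V$ is the lowest Landau level (LLL) on a sphere enclosing $2j$ flux quanta. With $|x\rangle$ the coherent state at $x\in S^2$, LLL projection of a matrix-valued potential $f$ gives
\begin{equation}
T_N(f)=N\int\frac{d\Omega}{4\pi}\,|x\rangle\langle x|\otimes f(x),
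\qquad T_N(1)=1,\qquad T_N(x_a)=\frac{S_a}{j+1}.
\label{toeplitz}
\end{equation}
We consider continuous Bloch Hamiltonians $H(k)$, $k\in T^d$, on $V\otimes\CC^m$, gapped at zero energy. We call the second factor the orbital space. The projector onto occupied states is $P(k)$, and its range is a vector bundle $E$ of rank $n$.

Introduce an auxiliary spinor space $\CC^2$ with Pauli matrices $\sigma_a$, and set
\begin{equation}
D=\sigma\cdot S,\qquad \Gamma=\frac{2D+1}{N},\qquad \Pi_\pm=\frac{1\pm\Gamma}{2}.
\end{equation}
Tensor factors of the identity are suppressed. The eigenvalues of $D$ are $j$ and $-j-1$. Hence $\Gamma^2=1$, and $\Pi_\pm$ projects onto total spin $j\pm\frac12$. These two multiplets are the LLLs with one more and one fewer flux quantum. On them we define
\begin{equation}
H_\pm=\Pi_\pm H\,\Pi_\pm .
\label{Hpm}
\end{equation}

Equation~\eqref{Hpm} is our rule for changing the flux through the fuzzy sphere, and it has a direct justification. A spinor antiparallel to $x$, tensored with $|x\rangle$, projects under $\Pi_-$ to a coherent state with squared norm $(N-1)/N$. The parallel spinor projects to zero. Therefore
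\begin{equation}
\Pi_-T_N(f)\Pi_-=T_{N-1}(f),
\end{equation}
so $H_-$ is the LLL projection of the same potential after one flux quantum is removed. The parallel spinor tensored with $|x\rangle$ is the coherent state of spin $j+\frac12$, so $H_+$ has the same coherent-state expectation values as $H$.

\subsection{Topological invariants from the projected isospin}

Up to an additive constant, $D$ is a Dirac operator of the fuzzy sphere, and the norm of a commutator with $D$ measures a maximal gradient~\cite{dandrea}. Every projector satisfies
\begin{equation}
\|[D,P]\|=\frac N2\|[\Gamma,P]\|=\frac N2\|(1-P)\Gamma P\|\le\frac N2 .
\label{bound}
\end{equation}
Borrowing a term from the Ginsparg--Wilson literature~\cite{aoki2}, we call $P$ \emph{admissible} if
\begin{equation}
\|[D,P(k)]\|<N/2\quad\text{for all }k.
\label{adm}
\end{equation}
A \emph{phase} is a class of admissible projectors under continuous deformation through admissible projectors and addition of empty orbitals. Addition of occupied bands is not part of this equivalence.

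The projected generators $X_a=PS_aP$ act on $E$. We combine them into an operator on $\CC^2\otimes E$,
\begin{equation}
\Lambda=P\Gamma P=\frac{2\,\sigma\cdot X+1}{N}.
\end{equation}

\begin{lemma}\label{gap}
Let $h=1-2P$. The following are equivalent: $P$ is admissible; $\Lambda$ is invertible; both $h_\pm=\Pi_\pm h\Pi_\pm$ are invertible. In this case the positive and negative spectral bundles $E_\pm$ of $\Lambda$ are isomorphic to the occupied bundles of $h_\pm$.
\end{lemma}

\begin{proof}
Put $g=\|[\Gamma,P]\|$. Since $\Lambda^2=P-P\Gamma(1-P)\Gamma P$, the bottom of the spectrum of $\Lambda^2$ is $1-g^2$. Next, $h_+\oplus h_-=(h+\Gamma h\Gamma)/2$. Its square is $1-(P-\Gamma P\Gamma)^2$, whose spectrum also starts at $1-g^2$. This proves the equivalence. The restriction $R$ of $\Pi_\pm$ to $\CC^2\otimes E$ satisfies $R^\dagger R=(1\pm\Lambda)/2$ and $RR^\dagger=(1-h_\pm)/2$. It therefore identifies the spectral subspaces of these two operators above $1/2$.
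\end{proof}

Admissibility thus means that the flattened insulator stays gapped when one flux quantum is added or removed. The next criterion avoids flattening.

\begin{lemma}\label{unflat}
Suppose $H$ has no spectrum in $(-\delta,\delta)$ and $\|[D,H]\|<N\delta$. Then $P$ is admissible, and $H_\pm$ are gapped with occupied bundles isomorphic to $E_\pm$.
\end{lemma}

\begin{proof}
The identity
\[
(1-P)DP=\int_0^\infty dt\,e^{-tH}(1-P)[H,D]Pe^{tH}
\]
gives $\|[D,P]\|\le\|[D,H]\|/2\delta<N/2$. The path $H^s=(1-s)H+s\delta h$, $0\le s\le1$, therefore satisfies both hypotheses. The difference between $H^s$ and $H^s_+\oplus H^s_-$ has norm $\|[D,H^s]\|/N<\delta$. So $H^s_\pm$ stay gapped, and Lemma~\ref{gap} applies at $s=1$.
\end{proof}

Since $E_+\oplus E_-=\CC^2\otimes E$, adding and removing flux have exactly opposite effects. We define
\begin{equation}
\nu=\rk E_+-n=n-\rk E_- .
\label{nu}
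\end{equation}
For $d=2$ let $c(E)=\frac1{2\pi i}\int d^2k\,\Tr P[\partial_{k_x}P,\partial_{k_y}P]$ be the first Chern number, and define
\begin{equation}
C=c(E),\qquad C_2=c(E_+)-C=C-c(E_-).
\label{C2}
\end{equation}
All of these are integers at every $N$, and are constant on each phase.

Equation~\eqref{nu} is a St\v{r}eda formula~\cite{streda}: $\nu$ is the charge per unit cell bound to one flux quantum through the fuzzy sphere. It is half the signature of $\Lambda$, and so is a form of the known index of Refs.~\onlinecite{balachandran,aoki,hastings,berenstein}. The integer $C_2$ is the change of the Cartesian Hall conductance per flux quantum through the other two dimensions. This is the response which defines the second Chern number of a 4+1 D insulator~\cite{qi}. The idea of splitting the occupied bundle with a projected operator is due to Prodan~\cite{prodan}, who used a single spin component.

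\subsection{Classification at every matrix size}

Let $\eta$ be the line bundle on $S^2$ with projector $(1+x\cdot\tau)/2$, where the $\tau_a$ are Pauli matrices. It has Chern number $1$. By Bott periodicity~\cite{atiyah}, each element of $K(T^d\times S^2)$ is uniquely $a+b(\eta-1)$ with $a,b\in K(T^d)$. To an admissible projector we assign
\begin{equation}
\KK(P)=a+b(\eta-1),\qquad a=[E]-[E_-],\qquad b=[E]-Na .
\label{Kclass}
\end{equation}
Phases are added by stacking their orbital spaces. The \emph{group of stable phases} consists of their formal differences.

\begin{theorem}\label{main}
Let $N\ge2$ and $d\ge0$.
\begin{enumerate}
\item[(a)] The map $\KK$ is an isomorphism from the group of stable phases onto $K(T^d\times S^2)$.
\item[(b)] If $2\nu\ge d+2$ and $2(n-\nu)\ge d$, then $\KK$ is a bijection from the phases with given $(n,\nu)$ to the isomorphism classes of rank-$\nu$ vector bundles on $T^d\times S^2$ with Chern number $n-N\nu$ on $S^2$.
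\item[(c)] The map $\KK$ inverts fuzzification. If $p(k,x)$ is a smooth projector on $T^d\times S^2$, then for all sufficiently large $N$ the Hamiltonian $1-2T_N(p)$ is gapped, its occupied projector $P_N$ is admissible, and $\KK(P_N)=[p]$.
\end{enumerate}
\end{theorem}

The bound in Eq.~\eqref{adm} cannot be weakened. By Eq.~\eqref{bound}, allowing equality admits every projector, and the group is then the usual $K(T^d)$.

In two Cartesian dimensions we can remove all restrictions on the ranks. Put
\begin{equation}
w_3=4,\qquad w_4=3,\qquad w_N=2\ \ (N\ge5),\qquad
\nu_{\min}=\begin{cases}1,&N=2,\\ -n/w_N,&N\ge3.\end{cases}
\end{equation}

\begin{theorem}\label{twod}
Let $d=2$, $N\ge2$ and $n\ge1$. Two admissible projectors are in the same phase if and only if they have the same $(n,\nu,C,C_2)$. A quadruple of integers occurs if and only if either
\begin{enumerate}
\item[(a)] $\nu_{\min}<\nu<n$, with $C$ and $C_2$ arbitrary, or
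\item[(b)] $\nu\in\{\nu_{\min},n\}$ and $\nu C=nC_2$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section III.

\subsection{Minimal models and bulk-boundary correspondence}\label{models}

Take any spinless set of occupied bands, with bundle $G$, and tensor it with an isospin multiplet of spin $l=j+s/2$, where $s\in\{0,\pm1\}$. For $s=0$ the multiplet is $V$ itself. For $s=\pm1$ it is formed by coupling $S$ to an extra orbital doublet $\tau/2$.

Let $J$ denote the total spin of the multiplet. The Wigner--Eckart theorem gives $X=\lambda J$, with $\lambda=1$, $j/(j+\frac12)$ and $(j+1)/(j+\frac12)$ for $s=0$, $1$ and $-1$. The operator $N\Lambda$ has the eigenvalue $1+2\lambda l>0$ with multiplicity $2l+2$, and $1-2\lambda(l+1)<0$ with multiplicity $2l$. So $E$ consists of $N+s$ copies of $G$, and $E_-$ of $N+s-1$ copies. It follows that
\begin{equation}
\KK(P)=[G]\,\bigl(1+s(\eta-1)\bigr).
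\label{generators}
\end{equation}
If $G$ is one band with Chern number $c$, then $(n,\nu,C,C_2)=(N+s,\,1,\,(N+s)c,\,c)$.

For $N=2$, stacking the models with $(s,c)=(-1,2)$ and $(0,-1)$ gives
\begin{equation}
(n,\nu,C,C_2)=(3,2,0,1).
\label{example}
\end{equation}
This insulator has a trivial occupied bundle and a unit 4+1 D response. By Theorem~\ref{twod}, three is the smallest number of occupied bands for which this is possible at $N=2$.

A non-zero $C_2$ also constrains edges. Consider any half-plane termination, in the standard sense of Ref.~\onlinecite{psb}. Suppose that it is gapped and that its Fermi projector $\hat P$ obeys $\|[D,\hat P]\|<N/2$. The equivalence in Lemma~\ref{gap} holds for bounded operators, so $\Pi_\pm(1-2\hat P)\Pi_\pm$ are gapped terminations of $h_\pm$. A bulk with non-zero Chern number has no gapped termination~\cite{psb}, and hence $C\pm C_2=0$. Every edge of the insulator~\eqref{example} is therefore either gapless or saturates Eq.~\eqref{bound}.

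\subsection{Skyrmion number and second Chern number}

Let $\langle S\rangle(k)=\Tr P(k)S$. When this vector is nowhere zero, the skyrmion number $\QQ$ is the degree of the map $\langle S\rangle/|\langle S\rangle|:T^2\to S^2$~\cite{cook}.

\begin{theorem}\label{sky}
Let $d=2$.
\begin{enumerate}
\item[(a)] Suppose there is a continuous field of unit vectors $x(k)$ with $x(k)\cdot X(k)>\frac12$ as an operator on $E$. Then $P$ is admissible, $\nu=0$ and $C_2=n\QQ$.
\item[(b)] A single occupied band is admissible if and only if $|\langle S\rangle|\ne\frac12$ everywhere. It has
\begin{equation}
C_2=\QQ\quad\text{if }|\langle S\rangle|>\tfrac12,\qquad\qquad
C_2=C\quad\text{if }|\langle S\rangle|<\tfrac12 .
\end{equation}
\item[(c)] For each $0<\mu\le j$, every pair of integers $(C,\QQ)$ occurs for a single band with $|\langle S\rangle|=\mu$ everywhere.
\end{enumerate}
\end{theorem}

\begin{proof}
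(a) Taking a trace gives $x\cdot\langle S\rangle>0$, so $\QQ=\deg x$. Let $\eta_\pm\subset\CC^2$ be the line bundles on which $x(k)\cdot\sigma=\pm1$. They have Chern numbers $\pm\QQ$. The compression of $N\Lambda$ to $\eta_\pm\otimes E$ is $1\pm2x\cdot X$, which is positive for the upper sign and negative for the lower. Hence $\Lambda$ is invertible, and spectral projection gives $E_\pm\cong\eta_\pm\otimes E$. Thus $\nu=0$ and $c(E_\pm)=C\pm n\QQ$.

(b) Here $X=\langle S\rangle$, and $N\Lambda$ has eigenvalues $1\pm2|\langle S\rangle|$. Above $\frac12$ we apply (a). Below $\frac12$ we have $E_-=0$.

(c) Choose $x(k)$ of degree $\QQ$ and a spinless band $\chi(k)$ with Chern number $C$. Put $t=\mu/j$ and $\rho(k)=(1-t)/N+t\,|x(k)\rangle\langle x(k)|$. With $e_i$ an orthonormal basis of $V$, occupy the state $\sum_i\sqrt{\rho}\,e_i\otimes e_i\otimes\chi$, whose last two factors are orbital. It has $\langle S\rangle=\Tr\rho S=\mu x$. Its Chern number is $C$, because the factor multiplying $\chi$ is a globally defined unit vector.
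\end{proof}

With $C_2$ understood as the response coefficient, the identification $\QQ=C_2$ of Ref.~\onlinecite{patil} is therefore exact for a strongly polarised band, even when $C=0$. It has counterexamples at every non-zero polarisation below $\frac12$. The two-band Chern insulator, with $N=2$ and $m=1$, lies exactly on the threshold and is not admissible.

\subsection{Summary of Section II}

The projected isospin splits $\CC^2\otimes E$ into two bundles, which describe the insulator with one more and one fewer flux quantum through the fuzzy sphere. The splitting exists unless Eq.~\eqref{bound} is saturated. It determines a class on $T^d\times S^2$, and this class is a complete stable invariant. For $d=2$ the class amounts to four integers.

\section{Derivation of the classification and the Chern--Simons theory}

Equation~\eqref{adm} is a non-linear condition on $P$. In Subsection A we replace projectors by elements of a convex cone of Hermitian forms. In Subsection B we find the subspaces on which such a form can be negative. Subsection C shows that these subspaces carry all of the topological information, and Subsection D counts the possibilities. Subsections E and F treat the commutative limit and the effective action.

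\subsection{The cone of projected isospin algebras}

Let $W$ be a finite-dimensional complex vector space. For a linear map $A:W\to V\otimes\CC^m$, with $m$ arbitrary, define a Hermitian form on $\CC^2\otimes W$ by
\begin{equation}
\Lambda_A(\xi)=\langle(1\otimes A)\xi,\ \Gamma\,(1\otimes A)\xi\rangle .
\end{equation}
By Lemma~\ref{gap}, $\Lambda_A$ is non-degenerate exactly when $A$ is injective and the projector onto its range is admissible.

Write $A\oplus B$ for the map $y\mapsto Ay\oplus By$ into the stacked orbital spaces. For $s,t\ge0$,
\begin{equation}
\Lambda_{\sqrt s A\oplus\sqrt t B}=s\Lambda_A+t\Lambda_B .
\label{convex}
\end{equation}
The forms $\Lambda_A$ therefore make up a convex cone $\cone(W)$. These cones are preserved by pullback along linear maps $W'\to W$, and in particular by $GL(W)$. They are also preserved by SU(2) acting on $\CC^2$, since $\Gamma$ commutes with joint rotations of $\CC^2$ and $V$.

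Fix any inner product on $W$, so that forms become operators. The map $A=|\psi\rangle\langle y|$, with $\psi$ a unit vector, gives
\begin{equation}
N\Lambda_A=(1+2\,v\cdot\sigma)\otimes|y\rangle\langle y|,\qquad v=\langle\psi|S|\psi\rangle,
\label{rankone}
\end{equation}
and every $v$ with $|v|\le j$ occurs. Taking $|v|=\frac12$ shows that $\cone(W)$ contains the projector onto every product vector. This step uses $N\ge2$.

It follows that the identity is an interior point of $\cone(W)$. Otherwise there would be a Hermitian $Y\ne0$ with $\Tr Y\le0$ and non-negative expectation value in every product vector. Each unit product vector belongs to an orthonormal product basis, so all of these expectation values would vanish. Polarisation then gives $Y=0$, a contradiction. Consequently,
\begin{equation}
\Lambda+\epsilon1\ \text{is interior, for all }\Lambda\in\cone(W)\text{ and }\epsilon>0 .
\label{interior}
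\end{equation}

For $N=2$, $\Gamma$ is the swap operator and $\cone(W)$ is the cone of partial transposes of positive operators. In that setting, negative subspaces and signatures have been studied in entanglement theory~\cite{rana,johnston,shen}. The bound $\nu\ge1$ is known there~\cite{rana}, product states have been added to adjust signatures~\cite{shen}, and matrix pencils have been used to analyse subspaces~\cite{chen}. We need a version for all $N$ that can be applied continuously in families.

\subsection{Negative subspaces and Kronecker blocks}

Call a subspace $F\subset\CC^2\otimes W$ \emph{realisable} if some form in $\cone(W)$ is negative definite on it. The zero subspace is realisable.

The two spinor components of the inclusion of $F$ are linear maps $F\to W$, and so form a matrix pencil. Kronecker's theorem~\cite{gantmacher} gives decompositions $W=\bigoplus W_i$ and $F=\bigoplus F_i$, with $F_i\subset\CC^2\otimes W_i$. Each block, of size $w=\dim W_i\ge1$, is isomorphic to one of the following.
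\begin{itemize}
\item Type I: $W_i$ is a multiplet of spin $l=(w-1)/2$, and $F_i$ is the subspace of total spin $l-\frac12$. Here $\dim F_i=w-1$.
\item Type II: $F_i=\{u\otimes y+u'\otimes Zy:\ y\in W_i\}$, where $u,u'$ is a basis of $\CC^2$ and $Z$ is a nilpotent Jordan block. Here $\dim F_i=w$.
\item Type III: $W_i$ is a multiplet of spin $l=(w-1)/2$, and $F_i$ is the subspace of total spin $l+\frac12$. Here $\dim F_i=w+1$.
\end{itemize}
To recognise the usual singular blocks in types I and III, represent the multiplets by homogeneous polynomials in two variables. The two maps are then multiplication by the variables for type I, and the two partial derivatives for type III.

The following lemma is the central step. It shows that whenever a form can be negative on $F$, there is another which vanishes on $F$ and is positive in all other directions.

\begin{lemma}\label{kron}
The following are equivalent.
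\begin{enumerate}
\item[(i)] $F$ is realisable.
\item[(ii)] $F$ is the kernel of a positive semidefinite form $M$ in the interior of $\cone(W)$.
\item[(iii)] For $N=2$, all blocks have type I. For $N\ge3$, no block of type III has $w<w_N$.
\end{enumerate}
Property (ii) is open in $F$, and $M$ can locally be chosen to depend continuously on $F$.
\end{lemma}

\begin{proof}
The last statement follows by conjugating $M$ with unitaries of $\CC^2\otimes W$ close to the identity. Also (ii) implies (i), by taking $M-\epsilon1$.

Property (i) passes from $F$ to its blocks by restriction. Property (ii) passes from the blocks to $F$. Indeed, choose an inner product making the $W_i$ orthogonal. Then $\bigoplus(M_i-\epsilon1)$ lies in $\cone(W)$ for small $\epsilon$, so $\bigoplus M_i$ is interior by Eq.~\eqref{interior}. It is therefore enough to treat a single block.

\emph{Type II.} Let $x$ be the unit Bloch vector of $u$. For $0\ne y\in\ker Z$, the subspace $F$ contains $u\otimes y$. On this vector $\Lambda_A$ is a positive multiple of $\langle Ay|1+2x\cdot S|Ay\rangle$. For $N=2$ this is non-negative, so (i) fails. For $N\ge3$ consider
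\[
M=2j\,(1-x\cdot\sigma)\otimes1=(1-2j\,x\cdot\sigma)\otimes1+(2j-1)\,1 .
\]
It is positive semidefinite with kernel $u\otimes W$, and it is interior by Eqs.~\eqref{rankone} and~\eqref{interior}. Since $Z$ is conjugate to $\epsilon Z$ for every $\epsilon\neq0$, the group $GL(W)$ moves $F$ arbitrarily close to $u\otimes W$. Openness gives (ii).

\emph{Types I and III.} If $F=0$, take $M=1$. Otherwise let $J_a$ be the spin-$l$ generators on $W$. The orthogonal projector $\pi$ onto $F$ is
\[
\pi_{\rm I}=\frac{l-\sigma\cdot J}{w}\qquad\text{or}\qquad \pi_{\rm III}=\frac{l+1+\sigma\cdot J}{w}.
\]
Property (i) implies that $\Tr\pi\Lambda_A<0$ for some $A$. Conversely, given such an $A$, average $\Lambda_A$ over joint rotations of $\CC^2$ and $W$. The average lies in the convex hull of a compact orbit, and hence in $\cone(W)$. By Schur's lemma it equals $\alpha\pi+\beta(1-\pi)$, with $\alpha<0$. Its trace is $(2/N)\Tr A^\dagger A\ge0$, which forces $\pi\ne1$ and $\beta>0$. Adding $|\alpha|1$ gives (ii).

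It remains to decide when such an $A$ exists. Normalise $\Tr A^\dagger A=1$ and put $\theta=\sum_a\Tr(A^\dagger S_aAJ_a)$. Since $N\Lambda_A=A^\dagger A+2\sum_a\sigma_a\otimes A^\dagger S_aA$, we find
\begin{equation}
\Tr\pi_{\rm I}\Lambda_A=\frac{2(l-2\theta)}{Nw},\qquad
\Tr\pi_{\rm III}\Lambda_A=\frac{2(l+1+2\theta)}{Nw}.
\end{equation}
The maps $A\mapsto S_aA$ and $A\mapsto-AJ_a$ are commuting spins of lengths $j$ and $l$, and $-\theta$ is the expectation value of their scalar product. Addition of angular momenta shows that the range of $\theta$ is exactly
\[
-jl\le\theta\le jl+\min(j,l).
\]
For type I with $l>0$, the upper end has $2\theta>l$, so the block is always realisable. For type III we need $2jl>l+1$, or
\begin{equation}
(N-2)(w-1)>2 .
\end{equation}
This never holds for $N=2$. For $N\ge3$ it holds exactly when $w\ge w_N$.
\end{proof}

\subsection{Reconstructing a phase from its negative subspaces}

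A \emph{realisable pair} $(E,F)$ is a vector bundle $E$ together with a subbundle $F\subset\CC^2\otimes E$ whose fibres are all realisable. Two pairs over $T^d$ are equivalent if they are related by an isomorphism of $E$ and a deformation of $F$ through realisable subbundles.

\begin{lemma}\label{pairs}
For all $N\ge2$, all $d$ and all ranks, $P\mapsto(E,E_-)$ is a bijection from phases to equivalence classes of realisable pairs.
\end{lemma}

\begin{proof}
The map is well defined, because a bundle on $T^d\times[0,1]$ is isomorphic to the pullback of its restriction to one end. We use two constructions over $Y=T^d$ or $Y=T^d\times[0,1]$. An \emph{interior field} is a continuous choice of $\Lambda_y$ in the interior of $\cone(E_y)$. By $GL(W)$ invariance, the cone is constant in any local trivialisation of $E$.

\emph{Lifting.} Every interior field equals $\Lambda_A$ for a continuous bundle map $A:E\to V\otimes\CC^m$. Indeed, near any point the field lies inside a fixed simplex with vertices $\Lambda_{A_i}$. Its barycentric coordinates $t_i(y)$ are positive and continuous, so $\bigoplus_i\sqrt{t_i(y)}A_i$ is a local lift. Given finitely many local lifts $A^\alpha$ and a subordinate partition of unity $\chi_\alpha$, Eq.~\eqref{convex} shows that $\bigoplus_\alpha\sqrt{\chi_\alpha}A^\alpha$ is a global lift.

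\emph{Removing degeneracies.} Let $(E,F)$ be a realisable pair. There is an interior field $\Lambda$ which is negative definite on $F$. It exists locally by Eq.~\eqref{interior} and openness, and globally by a partition of unity, since the condition is convex. In the same way, Lemma~\ref{kron} gives an interior field $M\ge0$ with kernel exactly $F$. By compactness of $Y$, for a large constant $R$ the field
\begin{equation}
\Lambda+RM
\label{push}
\end{equation}
is negative definite on $F$ and positive definite on $F^\perp$. It is therefore non-degenerate everywhere.

\emph{Surjectivity.} Lift the field~\eqref{push} over $T^d$ to a map $A$. The projector onto the range of $A$ is admissible, and $A$ identifies $F$ with a maximal negative subbundle. Such a subbundle is the graph of a map $z:E_-\to E_+$. The graphs of $sz$, $0\le s\le1$, are all negative, and so deform $F$ to $E_-$ through realisable subbundles.

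\emph{Injectivity.} Suppose $P_0$ and $P_1$ give equivalent pairs. Then there are one bundle $E$, embeddings $A_i$ of $E$ onto the ranges of $P_i$, and a path $F_t$ of realisable subbundles, such that $F_i$ is maximal negative for the non-degenerate form $\Lambda_{A_i}$. Let $B$ lift the identity field. For small $\epsilon$, replacing $A_i$ by $A_i\oplus\epsilon B$ changes neither the phase nor these properties. We may thus assume that both $\Lambda_{A_i}$ are interior.

Construct $\Lambda_t$, $M_t$ and $R$ over $T^d\times[0,1]$. Using $\Lambda_{A_i}$ as the local choice near each end, we can arrange that $\Lambda_i=\Lambda_{A_i}$. For every $r\ge0$, the form $\Lambda_i+rM_i$ is negative on $F_i$ and positive on the positive spectral subspace of $\Lambda_i$. These subspaces have complementary dimensions, so the form is non-degenerate. We obtain a path of non-degenerate interior fields,
\[
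\Lambda_0\ \longrightarrow\ \Lambda_0+RM_0\ \longrightarrow\ \Lambda_1+RM_1\ \longrightarrow\ \Lambda_1 ,
\]
whose middle segment is $\Lambda_t+RM_t$.

Lift this path to maps $A'_t$. Their ranges give a path of admissible projectors. At each end, $\cos\vartheta\,A_i\oplus\sin\vartheta\,A'_i$ has the constant form $\Lambda_{A_i}$, and so joins $A_i\oplus0$ to $0\oplus A'_i$ admissibly. Finally, reordering orbitals is an admissible deformation, because $U(m)$ is connected and commutes with $D$. Hence $P_0$ and $P_1$ are in the same phase.
\end{proof}

For $N=2$ the extra dimensions can be seen directly. A pencil of type I blocks is injective at every point of $\CC P^1$, so its cokernel is a holomorphic vector bundle of rank $\nu$ on the sphere. This is the familiar relation between pencils and bundles on the projective line~\cite{beilinson}. An admissible isospin-$\frac12$ insulator thus defines a bundle on a commutative sphere at each $k$.

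\subsection{Counting the phases}

Put $q=n-\nu$. Let $\mathcal Z\subset\operatorname{Hom}(\CC^q,\CC^2\otimes\CC^n)$ be the set of maps which are not injective or whose image is not realisable. We claim that $\mathcal Z$ lies in a closed algebraic set, invariant under $GL_q\times GL_n$, of complex codimension at least
\begin{equation}
\kappa=\begin{cases}\nu,&N=2,\\ n+1+\min(\nu,\,w_N\nu),&N\ge3.\end{cases}
\label{kappa}
\end{equation}

Write a map as a pencil $(a,b)$. For $N=2$, Lemma~\ref{kron} shows that each element of $\mathcal Z$ has a non-injective member $\alpha a+\beta b$. For fixed $[\alpha:\beta]$ and $\nu\ge1$, this condition has codimension $n-q+1$. Letting $[\alpha:\beta]$ range over $\CC P^1$ lowers the codimension by at most one.

For $N\ge3$, each element of $\mathcal Z$ has the following property for some $0\le w<w_N$: both $a$ and $b$ map some subspace of dimension $w+1$ into a common subspace of dimension $w$. The case $w=0$ covers failure of injectivity. For fixed subspaces this imposes $2(w+1)(n-w)$ linear conditions. Subtracting the dimensions of the two Grassmannians leaves a codimension of at least
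\[
2(w+1)(n-w)-(w+1)(q-w-1)-w(n-w)=n+1+(w+1)\nu .
\]
Minimising over $w$ proves the claim. In both cases the sets are closed and algebraic, because the auxiliary parameter spaces are projective.

\begin{lemma}\label{generic}
If $d\le2\kappa-2$, then $P\mapsto(E,E_-)$ is a bijection from phases with given $(n,\nu)$ to pairs of isomorphism classes of bundles on $T^d$ with ranks $n$ and $q$.
\end{lemma}

\begin{proof}
Take any bundles $E$ and $F$ with these ranks. A realisable embedding of $F$ is a section of $\operatorname{Hom}(F,\CC^2\otimes E)$ which avoids $\mathcal Z$ in each fibre. The set to be avoided lies in a finite union of submanifolds of real codimension at least $2\kappa>d+1$. By transversality, a generic section over $T^d$ or $T^d\times[0,1]$ avoids it. So realisable embeddings exist. Any two are joined by a small perturbation of the straight line between them. The perturbation at the ends is harmless, since realisability is open. Now apply Lemma~\ref{pairs}.
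\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a,b)]
We use the standard stability theorem: on a finite complex of dimension at most $2r$, isomorphism classes of rank-$r$ bundles correspond bijectively to $K$-theory classes of rank $r$~\cite{husemoller}.

In (b) we have $\kappa\ge\nu$, so Lemma~\ref{generic} applies. Since $n\ge q\ge d/2$, phases correspond to pairs of classes $([E],[E_-])$ with ranks $(n,q)$. Equation~\eqref{Kclass} is an invertible integer change of variables to pairs $(a,b)$ with ranks $(\nu,\,n-N\nu)$. The rank of $b$ is the Chern number on $S^2$. Stability on $T^d\times S^2$, where $2\nu\ge d+2$, completes the proof of (b).

For (a), $\KK$ is additive, and it is surjective by Eq.~\eqref{generators} with $s=0,1$. Suppose $\KK(P)=\KK(P')$. Stacking one completely filled orbital raises $\nu$ by $1$ and $q$ by $N-1\ge1$. After enough such steps (b) applies, so the two stacked projectors are in the same phase. Hence $P$ and $P'$ agree in the group of stable phases.
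\end{proof}

\begin{proof}[Proof of Theorem~\ref{twod}]
A bundle on $T^2$ is determined by its rank and Chern number, and every Chern number occurs in positive rank. If $\nu_{\min}<\nu<n$, then $q\ge1$ and Eq.~\eqref{kappa} gives $\kappa\ge2$. Lemma~\ref{generic} then gives exactly one phase for each $(C,C_2)$.

In general $\nu\le n$, and $\nu$ is the number of type I blocks minus the number of type III blocks. For $N=2$ only type I occurs, so $\nu\ge1$. For $N\ge3$ each type III block has size at least $w_N$, so $\nu\ge-n/w_N$. This leaves the extreme values:
\begin{itemize}
\item $\nu=n$: there are $n$ blocks of type I with $w=1$.
\item $N=2$ and $\nu=1$: there is one block of type I with $w=n$.
\item $N\ge3$ and $\nu=-n/w_N$: there are $|\nu|$ blocks of type III with $w=w_N$.
\end{itemize}
In each case every fibre consists of $|\nu|$ copies of one block $(W_0,F_0)$, of size $w=n/|\nu|$.

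Such a block has only scalar endomorphisms. For type I, an endomorphism acts as a scalar on the cokernel line bundle $\mathcal O(w-1)$ over $\CC P^1$, and so also on its space of sections $W_0$. Type III is the transposed pencil. Therefore
\[
G_k=\{f:W_0\to E_k\ \text{linear}\ :\ (1\otimes f)F_0\subset F_k\}
\]
has constant dimension $|\nu|$ and defines a vector bundle $G$. Evaluation identifies $(E,F)$ with $(W_0\otimes G,F_0\otimes G)$. Conversely, every $G$ gives a realisable pair. Its invariants are $C=w\,c(G)$ and $C_2=\operatorname{sgn}(\nu)\,c(G)$. Thus $C_2$ is arbitrary, it determines the pair, and $\nu C=nC_2$. Lemma~\ref{pairs} finishes the proof.
\end{proof}

\subsection{Agreement with the commutative sphere}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
For smooth $f$ and $g$ one has $\|T_N(f)T_N(g)-T_N(fg)\|\to0$~\cite{bms}. The convergence is uniform on compact families, because $T_N$ is a contraction. Hence $1-2T_N(p)$ has no spectrum in $(-\frac12,\frac12)$ for large $N$. By rotational covariance, $[S_a,T_N(p)]$ is $T_N$ applied to a first derivative of $p$, and is bounded independently of $N$. Lemma~\ref{unflat} then shows that $P_N$ is admissible for large $N$.

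The same estimates hold uniformly along any smooth homotopy of $p$, and the construction respects direct sums. Projectors with isomorphic ranges are smoothly homotopic after adding empty orbitals. By Bott periodicity, there are bundles $G_0,\dots,G_3$ on $T^d$ with
\[
p\oplus G_0\oplus(G_1\otimes\eta)\cong G_2\oplus(G_3\otimes\eta).
\]
It is therefore enough to check the claim for $G$ and $G\otimes\eta$.

The first gives the model $s=0$ of Section~\ref{models}. For the second, Eq.~\eqref{toeplitz} sends the projector of $\eta$ to $\frac12[1+\tau\cdot S/(j+1)]$. This operator equals $N/(N+1)$ on total spin $j+\frac12$ and $0$ on total spin $j-\frac12$, so $P_N$ is the model $s=1$. Equation~\eqref{generators} gives $\KK(P_N)=[G]$ and $[G]\eta$, respectively.
\end{proof}

\subsection{Chern--Simons action with quantised coefficients}

Let $d=2$, and insert $\varphi\in\{0,\pm1\}$ extra flux quanta through the fuzzy sphere by Eq.~\eqref{Hpm}. Take either a flattened admissible Hamiltonian or one which satisfies Lemma~\ref{unflat}. By Eqs.~\eqref{nu} and~\eqref{C2}, the result is a band insulator with $n+\varphi\nu$ occupied bands and Chern number $C+\varphi C_2$. The topological part of its response to a slowly varying electromagnetic potential $\mathcal A$ is therefore~\cite{qi}
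\begin{equation}
S_\varphi=\frac{C+\varphi C_2}{4\pi}\int \mathcal A\,d\mathcal A+(n+\varphi\nu)\int \mathcal A\,\varrho .
\label{S3}
\end{equation}
Here $\varrho$ is the Cartesian area form with unit integral over a unit cell, and wedge products are understood. The orientation is chosen so that a band with Chern number $1$ has level $1$.

Let $\omega$ be the area form on $S^2$ with unit integral. All three actions~\eqref{S3} are reductions of the single 4+1 D action
\begin{equation}
S=\frac{C_2}{24\pi^2}\int \mathcal A\,d\mathcal A\,d\mathcal A
+\frac1{4\pi}\int \mathcal A\,d\mathcal A\,(C\omega+\nu\varrho)
+n\int \mathcal A\,\omega\varrho .
\label{S5}
\end{equation}
To see this, put $f=d\mathcal A/2\pi$. As usual, Eq.~\eqref{S5} is defined by integrating
\[
2\pi\left[\tfrac16C_2f^3+\tfrac12f^2(C\omega+\nu\varrho)+nf\omega\varrho\right]
\]
over a bounding six-manifold. Substituting $f\to f+\varphi\omega$, with the remaining $f$ purely Cartesian, and integrating over $S^2$ gives Eq.~\eqref{S3}.

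The first term of Eq.~\eqref{S5} is the Abelian 4+1 D term on which the EFT of Ref.~\onlinecite{patil} is based. Its coefficient is now given microscopically by Eq.~\eqref{C2}, with no $1/N$ correction. By Theorem~\ref{twod}, the four coefficients determine the phase, so an admissible insulator has no further independent topological invariant. We have derived Eq.~\eqref{S5} for uniform flux $\varphi=0,\pm1$ through the sphere, and make no claim about fields which vary over it.

\section{Discussion \& Conclusion}

We have classified band insulators on $T^d$ times a fuzzy sphere, at every matrix size and under the weakest possible bound on the gradient. The stable classification is $K(T^d\times S^2)$. In two dimensions the classification is complete at every filling, and its invariants are the coefficients of the action~\eqref{S5}. This establishes a precise form of the main premise of Ref.~\onlinecite{patil}, and supplies the quantised invariant sought there.

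The results also delimit that premise. Like the spin Chern number~\cite{prodan}, $C_2$ is protected by a second gap, that of $\Lambda$. It can change when this gap closes while the energy gap at $\varphi=0$ stays open. The skyrmion number of a single band measures $C_2$ above polarisation $\frac12$, but not below it.

Our proofs use genuine SU(2) generators and allow empty orbitals to be added. They do not cover triples of observables which fail the SU(2) relations, such as those used for the Bernevig--Hughes--Zhang model in Ref.~\onlinecite{ay}. Interactions, disorder, other symmetry classes and higher-dimensional fuzzy spaces remain open.

We can now answer the question posed in the Introduction. A small isospin carries the topology of two extra dimensions as long as the flattened insulator remains gapped under a change of one flux quantum through the fuzzy sphere. Under that condition all of the stable topology of the commutative sphere survives, down to $N=2$.

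\end{document}
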